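\documentclass[11pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\dL}{d_{\mathrm L}}
\newcommand{\dR}{d_{\mathrm R}}
\newcommand{\NWMS}{\textsc{nwms}}
\newcommand{\DUAL}{\textsc{dual}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Local-Optimality Guarantees for Tanner Codes\\ up to the Exact Threshold of LP Decoding}
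\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the threshold of linear programming (LP) decoding of regular and irregular Tanner codes over memoryless binary-input output-symmetric (MBIOS) channels. The threshold is given by the sign of a number $\Theta$ that depends only on the computation tree and the channel. This number is the infimum of the normalized costs of pseudocodewords generated by local rules, and rules of depth $R$ determine it up to an error that is polynomially small in $R$.

If $\Theta<0$, then LP decoding fails with high probability. If $\Theta>0$, then a constant number of dual iterations produces a cost vector for which the transmitted codeword is locally optimal, except with probability doubly exponentially small in the girth. Previous bounds of this kind required a sufficient condition on the noise. The same characterization holds for random irregular ensembles, with no assumption on the girth.

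We also extend normalized weighted min-sum decoding to general local codes, and obtain an ML-certified message-passing decoder that works up to the LP threshold. Finally, we prove that the LP threshold of regular LDPC codes is strictly smaller than their belief-propagation threshold, on both the binary symmetric channel and the Gaussian channel.
\end{abstract}

\section{Introduction}

LP decoding~\cite{FWK05} minimizes the negative log-likelihood over a polytope assembled from the local constraints of a code. Whenever it returns a codeword, that codeword is a maximum-likelihood (ML) codeword. Belief propagation (BP) gives no such guarantee, but its noise threshold on sparse graphs is known exactly from density evolution~\cite{RU01}. The corresponding question for LP decoding has remained open (see, e.g.,~\cite{JP11}).

\paragraph{Previous results.}
Lower bounds on the LP threshold come from certificates. Feldman \emph{et al.}~\cite{FMSSW07} constructed dual witnesses on expanders, and Feldman and Stein~\cite{FS05} showed that certain expander codes achieve capacity under LP decoding. For $(3,6)$-regular LDPC codes of logarithmic girth on the binary symmetric channel (BSC), Koetter and Vontobel~\cite{KV06} proved the bound $0.01$. Arora, Daskalakis and Steurer~\cite{ADS12} introduced local optimality and raised it to $0.05$. Their method gives $\sigma\geq0.735$ on the Gaussian (BI-AWGN) channel~\cite{HE11}, and numerical computations indicate that on the BSC it stops near $0.055$~\cite{JP11}.

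Building on~\cite{ADS12,Von10}, Halabi and Even~\cite{HE} defined local optimality for irregular Tanner codes and proved that it implies LP optimality. For single parity-check local codes, they showed that their normalized weighted min-sum (\NWMS) algorithm finds a locally optimal codeword if there is one. For regular codes of girth $g$ with local distance at least $d$, they bounded the probability of LP failure by $N\alpha^{((\dL-1)(d-1))^{\lfloor g/4\rfloor}}$, where $\alpha<1$, under a sufficient condition on the channel. They asked for probabilistic guarantees for irregular families.

Upper bounds come from pseudocodewords. Vontobel and Koetter~\cite{VK06} generated them by rules that inspect the channel output within distance $0$ or $2$ of a node. The first of these rules gives the bound $1/\dR$ on the BSC. To our knowledge, it was not known whether such bounds converge to the threshold as the distance grows, or even whether all regular graphs of logarithmic girth have the same threshold. A related question, on spatial coupling, is left open in~\cite{BGU14}.

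\paragraph{Contributions.}
We show that both approaches become tight when carried far enough. Our standing assumptions are listed in Section~\ref{sec:prelim}. They hold, for example, for all LDPC codes with bounded degrees that are at least $3$, over the BSC and the BI-AWGN channel.
\begin{enumerate}
\item[(i)] We define a number $\Theta$ by optimizing over local rules. LP decoding succeeds if $\Theta>0$ and fails if $\Theta<0$ (Theorem~\ref{thm:main}). The doubly exponential bound of~\cite{HE} holds in the entire range $\Theta>0$, and has an analogue for irregular codes. On the BSC and the BI-AWGN channel this gives a sharp threshold, and the bounds of~\cite{VK06} converge to it (Corollary~\ref{cor:channels}).
\item[(ii)] We strengthen local optimality by first subtracting a locally computed dual vector from the costs. We extend \NWMS\ decoding to general local codes (Theorem~\ref{thm:nwms}). Together these give an ML-certified message-passing decoder for the entire range $\Theta>0$. The dual vector is needed: for some rate-$\frac12$ codes the threshold is close to the Shannon limit, while the certificate of~\cite{HE} fails (Proposition~\ref{prop:capacity}).
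\item[(iii)] We prove that the LP threshold never exceeds the BP threshold, and is strictly smaller for regular LDPC codes (Corollary~\ref{cor:channels}).
\end{enumerate}
The characterization is variational. We do not obtain a closed form, and we do not raise the numerical lower bound for $(3,6)$-regular codes.

Several ingredients have precedents. Approximating the LP by local iterations appears in~\cite{Bur09}, and our iteration is the Frank--Wolfe method~\cite{FW56}. Bazzi and Audah~\cite{BA14} showed that on strong expanders a sublinear number of defects does not affect the threshold. We need a statement of this kind without expansion. We obtain it by using random graphs to study local rules on trees, a known device (see, e.g.,~\cite{BS18}). Our contraction estimate is similar in spirit to the $\ell_p$-spread of kernels of sparse random matrices~\cite{GMM21}.

\paragraph{Organization.}
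Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:cert} defines the certificate, and Section~\ref{sec:alg} presents the algorithms. The threshold theorem is stated and proved in Section~\ref{sec:threshold}, and Section~\ref{sec:disc} discusses its limits. Four technical proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$. The letters $K$ and $\kappa$ denote large and small positive constants. They depend only on the code family and the channel, and may change from line to line.

\subsection{Tanner Codes}

A Tanner graph is a simple bipartite graph $G=(\calV\cup\calJ,E)$ with $N=|\calV|$ variable nodes. Each local-code node $C\in\calJ$ carries a binary linear code $\Cb\subseteq\{0,1\}^{\calN(C)}$ of minimum distance $d_C$, where $\calN(C)$ is the set of neighbors of $C$. For $x\in\R^{\calV}$, let $x_C$ be its restriction to $\calN(C)$. A binary word $c$ is a codeword if $c_C\in\Cb$ for every $C$. Isomorphisms and covering maps are required to preserve the local codes.

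Fix integers $\Delta,k_0\geq1$ and a real number $b>1$. A Tanner graph is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] all degrees are between $2$ and $\Delta$;
\item[(A2)] every local code has minimum distance at least $2$ and dual distance at least $3$;
\item[(A3)] every backtrackless path $(v_1,C_1,\dots,v_{k_0},C_{k_0})$ satisfies $\prod_{i}(\deg v_i-1)(d_{C_i}-1)\geq b$.
\end{enumerate}
The condition on the dual distance says that no coordinate of a local code is identically zero and no two coordinates are identical. For a $(\dL,\dR)$-regular code with local distance $d^*$, take $k_0=1$ and $b=(\dL-1)(d^*-1)$. Then $b>1$ is the branching condition of~\cite{HE}. Larger $k_0$ permits short chains of degree-two variables and parity checks.

\subsection{LP Decoding over Memoryless Channels}

Let $\lambda\in\R^{\calV}$ be the vector of log-likelihood ratios (LLRs) at the output of an MBIOS channel. LP decoding minimizes $\langle\lambda,x\rangle$ subject to $x_C\in\operatorname{conv}(\Cb)$ for all $C$. It \emph{succeeds} if the transmitted codeword is the unique minimizer.

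Let $\calK_C$ be the conic hull of $\Cb$, and let $\calK(G)=\{x: x_C\in\calK_C\text{ for all }C\}$. The \emph{margin} of $\lambda$ is
\[
\mar(\lambda)=\min\{\langle\lambda,x\rangle : x\in\calK(G),\ \textstyle\sum_v x_v=1\}.
\]
For a codeword $c$, put $\lambda^c_v=(-1)^{c_v}\lambda_v$. The reflection $x\mapsto(|x_v-c_v|)_v$ preserves the LP polytope, whose conic hull is $\calK(G)$. Hence $c$ is the unique LP optimum if and only if $\mar(\lambda^c)>0$. In that case $c$ is also the unique ML codeword.

In probabilistic statements we may therefore assume that the all-zero codeword is sent, so that the $\lambda_v$ are i.i.d. We assume that they are real-valued with $\E\lambda_v^2<\infty$. Then $\E e^{-\lambda_v}=1$. Except in Sections~\ref{sec:bp} and~\ref{sec:capacity} and in statements about sum-product iterations, we use only that these two expectations are finite. This allows us to rescale $\lambda$.

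\subsection{Families of Graphs and Local Rules}

The \emph{depth-$R$ neighborhood} of a node is the subgraph induced by the nodes within distance $2R$, with its local codes. For an edge $(v,C)$ we use the neighborhood of $v$ and mark the edge. A \emph{local rule of depth $R$} assigns to each variable node (or local-code node, or edge) a number that is a measurable, isomorphism-invariant function of this neighborhood and of the LLRs in it.

A sequence $(G_n)$ of admissible graphs with $N\to\infty$ \emph{converges} to a random rooted Tanner tree $(T,o)$ if, for every $R$, the depth-$R$ neighborhood of a uniformly random variable node converges in law to that of $o$. For an integrable local rule $f$ put
\[
\Av[f]=\lim_{n\to\infty}\frac1N\,\E\sum_a f(a),
\]
where $a$ ranges over the nodes or edges on which $f$ is defined. This depends only on $T$ and the channel. For a rule on variable nodes it equals $\E f(o)$. If $f$ is square integrable, then $\frac1N\sum_af(a)$ has variance $O(1/N)$, because each term is independent of all but boundedly many others. It then converges to $\Av[f]$ in probability.

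We consider two kinds of families.

\emph{Sparse families.} Let $m=m(\Delta,k_0,b)$ be the integer of Lemma~\ref{lem:contract} below. A graph is \emph{$\delta$-sparse} if every set $U$ of at most $\delta N$ nodes spans at most $(1+1/m)|U|$ edges. A \emph{sparse family} is a convergent sequence of graphs that are $\delta$-sparse for one $\delta>0$.

\emph{Graphs with a given universal cover.} Let $T$ be the universal cover of a finite connected admissible graph. A \emph{$T$-graph} is a finite Tanner graph whose components all have universal cover $T$. Examples are all lifts of a protograph, all $(\dL,\dR)$-regular LDPC graphs, and all $(\dL,\dR)$-regular graphs with one fixed coordinate-transitive local code. The last example includes the extended Hamming example of~\cite{HE}. In the last two examples $T$ is edge-transitive.

The automorphism group of such a $T$ has finitely many orbits of nodes and edges. Their proportions are the same in all $T$-graphs, since counting incidences fixes the ratio between a node orbit and each incident edge orbit. Hence $T$-graphs of growing girth converge to $T$. For a depth-$R$ rule and girth greater than $4R$, the expression defining $\Av[f]$ equals its limit.

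\begin{lemma}[random graphs are sparse]\label{lem:random}
Let $G_n$ be a uniformly random $n$-lift of a finite connected admissible graph. Alternatively, let it be drawn from a configuration model with fixed proportions of degrees and local codes, conditioned to be simple, all of whose outcomes are admissible. Then for some $\delta>0$, the graph $G_n$ is $\delta$-sparse with probability tending to $1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:random}.
\end{proof}

It is standard that the neighborhood frequencies in these models converge in probability, to those of the universal cover and of a Galton--Watson tree, respectively (see, e.g.,~\cite{RU08}). Thus \emph{every universal cover as above is the limit of a sparse family}. By passing to almost surely convergent subsequences, our statements about sparse families also apply to these random graphs.

\section{A Certificate for LP Optimality}\label{sec:cert}

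For $f:E\to\R$ define
\[
(\M f)(v,C)=\frac1{\deg v-1}\sum_{C'\in\calN(v)\setminus\{C\}}\ \max_{\substack{U\subseteq\calN(C')\setminus\{v\}\\ |U|=d_{C'}-1}}\ \frac1{|U|}\sum_{u\in U}f(u,C').
\]
The operator $\M$ is monotone and commutes with the addition of constants. A function on $\calV$ is regarded as a function on $E$ by setting $f(v,C)=f_v$.

It is useful to read $\M$ as a controlled backtrackless walk. From $(v,C)$, choose $C'$ uniformly, let a controller choose $U$, and move to $(u,C')$ for a uniformly random $u\in U$. Then $\M^hf(e)$ is the maximum, over the strategies of the controller, of the expected value of $f$ after $h$ steps from $e$. By (A3), if $k_0$ divides $h$, then every path of $h$ steps has probability at most $b^{-h/k_0}$.

\begin{lemma}\label{lem:mono}
For every $x\in\calK(G)$ and $f:E\to\R$, we have $\sum_{(v,C)}x_vf(v,C)\leq\sum_{(v,C)}x_v\,\M f(v,C)$.
\end{lemma}
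\begin{proof}
Let $t(v,C')$ be the maximum that appears in the definition of $\M$. The right-hand side equals $\sum_{C'}\sum_{v\in\calN(C')}x_vt(v,C')$. By linearity, it suffices to compare the two sides at a single node $C'$, when $x_{C'}$ is a local codeword with nonempty support $W$. Since $|W|\geq d_{C'}$, for $v\in W$ the number $t(v,C')$ is at least the average of $f(\cdot,C')$ over $W\setminus\{v\}$. Summing over $v\in W$ gives the claim.
\end{proof}

A \emph{dual vector} is a function $\tau:E\to\R$ such that $\tau_C=(\tau(v,C))_{v\in\calN(C)}$ satisfies $\langle\tau_C,z\rangle\geq0$ for every $C$ and every $z\in\Cb$. Put $(\dv\tau)_v=\sum_C\tau(v,C)$. Then $\langle\dv\tau,x\rangle\geq0$ for all $x\in\calK(G)$. This is the local-code part of the dual witness of~\cite{FMSSW07}.

\begin{definition}[local optimality]\label{def:lo}
Let $w\in\R_+^h$ be nonzero, let $\tau$ be a dual vector, and let $c$ be a codeword. Put $\phi_v=-(\lambda^c-\dv\tau)_v/\deg v$, and define
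\[
F_1=w_h\phi,\qquad F_{l+1}=w_{h-l}\phi+\M F_l\quad(1\leq l<h).
\]
The codeword $c$ is \emph{$(h,w,\tau)$-locally optimal} for $\lambda$ if $\sum_{C\in\calN(v)}\M F_h(v,C)<0$ for every $v$.
\end{definition}

The condition can be checked by $h$ rounds of message passing. For $\tau=0$ it is the verification procedure of~\cite[Section~5]{HE}, with their parameter $d\leq\min_Cd_C$ replaced by $d_C$. This replacement only makes the condition easier to satisfy.

\begin{proposition}[local optimality is sufficient for LP and ML]\label{prop:sound}
An $(h,w,\tau)$-locally optimal codeword is the unique LP optimum.
\end{proposition}
\begin{proof}
Let $x\in\calK(G)$ be nonzero. Applying Lemma~\ref{lem:mono} $h$ times,
\[
0>\sum_{(v,C)}x_v\M F_h(v,C)\geq\|w\|_1\sum_{(v,C)}x_v\phi_v=-\|w\|_1\langle\lambda^c-\dv\tau,x\rangle\geq-\|w\|_1\langle\lambda^c,x\rangle.\qedhere
\]
\end{proof}

Our probabilistic results need only the weight vector $e_h=(0,\dots,0,1)$, for which $\M F_h=\M^h\phi$. The \emph{deficit} of $\tau$ at level $\theta\in\R$ is the vector
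\[
\xi=(\dv\tau-\lambda+\theta)_+ .
\]

\begin{lemma}\label{lem:deficit}
Suppose that $\M^h\xi\leq\eta$ on all edges, where $\eta\geq0$. Then $\mar(\lambda)\geq\theta-\Delta\eta$. If $\theta>\Delta\eta$, then the all-zero codeword is $(h,e_h,\tau)$-locally optimal.
\end{lemma}
\begin{proof}
For $x\in\calK(G)$ with $\sum_vx_v=1$ we have $\langle\lambda,x\rangle\geq\theta-\langle\xi,x\rangle$, and $\langle\xi,x\rangle\leq\Delta\eta$ by Lemma~\ref{lem:mono}. If $\theta>0$, then $\phi\leq\xi-\theta/\Delta$, so $\M^h\phi\leq\M^h\xi-\theta/\Delta$.
\end{proof}

\section{Message-Passing Decoding with ML Guarantee}\label{sec:alg}

\subsection{\NWMS\ Decoding for General Local Codes}

Algorithm $\NWMS(\lambda,h,w)$ starts with $\mu_{C\to v}=0$. For $l=0,\dots,h-1$ it computes
\[
\mu_{v\to C}=\frac{w_{h-l}}{\deg v}\lambda_v+\frac1{\deg v-1}\sum_{C'\in\calN(v)\setminus\{C\}}\mu_{C'\to v},
\qquad\text{and then}\qquad
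\mu_{C\to v}=\frac{S_0-S_1}2,
\]
where
\[
S_a=\max_{z\in\Cb,\ z_v=a}\ \ \min_{\substack{U\subseteq\calN(C)\setminus\{v\}\\|U|=d_C-1}}\ \frac1{|U|}\sum_{u\in U}(-1)^{z_u}\mu_{u\to C}.
\]
It outputs $0$ at $v$ if $\mu_v=\sum_C\mu_{C\to v}$ is positive, and $1$ otherwise. For a parity check, $(S_0-S_1)/2$ is the usual min-sum message, and we recover the algorithm of~\cite{HE}.

\begin{theorem}[\NWMS\ finds the locally optimal codeword]\label{thm:nwms}
For every codeword $c$ and every $v$, with $F_h$ as in Definition~\ref{def:lo} for $\tau=0$,
\begin{equation}\label{eq:nwms}
(-1)^{c_v}\mu_v\geq-\sum_{C\in\calN(v)}\M F_h(v,C).
\end{equation}
In particular, if $c$ is $(h,w,0)$-locally optimal, then $\NWMS(\lambda,h,w)$ outputs $c$.
\end{theorem}
\begin{proof}
The local codewords that attain $S_0$ and $S_1$ differ at $v$, and hence on a set $U$ of $d_C-1$ further positions. Their averages over this $U$ are opposite, so $S_0+S_1\leq0$. Therefore
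\[
(-1)^{c_v}\mu_{C\to v}=\tfrac12(S_{c_v}-S_{1-c_v})\geq S_{c_v}\geq\min_U\frac1{|U|}\sum_{u\in U}(-1)^{c_u}\mu_{u\to C}.
\]
By induction, $(-1)^{c_v}\mu_{v\to C}\geq-F_{l+1}(v,C)$ in iteration $l$. One more application of the last display gives~\eqref{eq:nwms}.
\end{proof}

\subsection{A Certified Decoder}

Algorithm~\ref{alg:dual} computes a dual vector. It uses an integer $q\geq2$, fixed in Lemma~\ref{lem:contract}, and a constant $\beta$, fixed in Lemma~\ref{lem:round}. Let $\Pi_C$ be the Euclidean projection onto $\calK_C$. For every $y$, the vector $\Pi_Cy-y$ has nonnegative inner product with all of $\calK_C$ and is orthogonal to $\Pi_Cy$. Hence the algorithm always holds a dual vector, with entries bounded by $L$, and in each iteration
\begin{equation}\label{eq:proj}
\langle\tau'_C,y_C\rangle=-L\dist(y_C,\calK_C).
\end{equation}

\begin{algorithm}[ht]
\caption{$\DUAL(\lambda,\theta,s)$, where $0<s\leq\frac12$.}\label{alg:dual}
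\begin{algorithmic}[1]
\STATE $L\gets s^{-\beta}$, \ $\gamma\gets sL^{-q}$, \ $\tau\gets0$
\FOR{$\lceil\gamma^{-1}\ln(1/s)\rceil$ iterations}
\STATE for every $v$: \ $\zeta_v\gets\big((\dv\tau)_v-\max(\lambda_v,-L)+\theta\big)_+$, \ $y_v\gets\zeta_v^{q-1}$
\STATE for every $C$: \ $\tau'_C\gets$ the vector $\Pi_Cy_C-y_C$ rescaled to length $L$ (zero if $y_C\in\calK_C$)
\STATE $\tau\gets(1-\gamma)\tau+\gamma\tau'$
\ENDFOR
\RETURN $\tau$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Certified decoding, with parameters $r,\theta,s,h$.}\label{alg:dec}
\begin{algorithmic}[1]
\STATE run $r$ sum-product iterations, and let $\hat x^r_v\in[0,1]$ be the belief that bit $v$ equals $1$
\STATE $c\gets\NWMS(1-2\hat x^r,h,e_h)$; \ declare failure if $c$ is not a codeword
\STATE $\tau\gets\DUAL(\lambda^c,\theta,s)$
\STATE return $c$ if it is $(h,e_h,\tau)$-locally optimal for $\lambda$, and declare failure otherwise
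\end{algorithmic}
\end{algorithm}

By Proposition~\ref{prop:sound}, any word returned by Algorithm~\ref{alg:dec} is the unique LP and ML solution. For fixed $r,\theta,s$ the algorithm performs $O(Nh)$ local operations.

\section{The Threshold of LP Decoding}\label{sec:threshold}

\begin{definition}[local pseudocodewords]
A \emph{local pseudocodeword} is a bounded local rule $x$ on variable nodes whose output lies in $\calK(G)$ for every admissible $G$ and every $\lambda$ with entries in the support of the LLR distribution. Define
\[
\Theta_R=\inf\Big\{\frac{\Av[\lambda x]}{\Av[x]}\ :\ x\text{ a local pseudocodeword of depth }R,\ \Av[x]>0\Big\},
\qquad\Theta=\lim_{R\to\infty}\Theta_R .
\]
\end{definition}

The sequence $\Theta_R$ is nonincreasing, and the rule $x\equiv1$ shows that $\Theta_R\leq\E\lambda_o$. For a channel with finitely many outputs, $\Theta_R$ is the value of a finite linear program. The bounds of~\cite{VK06} correspond to depths $0$ and $1$.

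\begin{theorem}\label{thm:main}
Let $T$ be the limit of a sparse family. Then $\Theta$ is finite, and $\Theta\leq\Theta_R\leq\Theta+KR^{-\kappa}$ for all $R\geq1$. If $\Theta>0$, then there are constants $r,\theta,s$ for which the statements below about Algorithm~\ref{alg:dec} hold.
\begin{enumerate}
\item \emph{[sparse families]} Along the family, $\mar(\lambda)\to\Theta$ in probability. Thus the probability that LP decoding succeeds tends to $1$ if $\Theta>0$, and to $0$ if $\Theta<0$. If $\Theta>0$, then Algorithm~\ref{alg:dec} with a suitable $h=O(\log N)$ returns the transmitted codeword with probability tending to $1$.
\item \emph{[finite length bound]} Let $T$ be the universal cover of a finite connected admissible graph, and let $\Theta>0$. There are $\alpha<1$ and $g_0$ such that, for every $T$-graph of girth $g\geq g_0$, with probability at least
\[
1-N\alpha^{\,b^{g/(4k_0)}},
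\]
LP decoding succeeds and Algorithm~\ref{alg:dec} with a suitable $h<g/4$ returns the transmitted codeword.
\item \emph{[converse]} Let $T$ be as in Part~2, and let $\Theta<0$. There is $g_0$ such that LP decoding fails with probability at least $1-K/N$ on every $T$-graph of girth at least $g_0$.
\end{enumerate}
\end{theorem}

For logarithmic girth the bound in Part~2 is $1-\exp(-N^{\kappa})$ for large $N$. It tends to $1$ already when $g\geq K\log\log N$.

\begin{proof}[Proof outline]
A local pseudocodeword of negative cost defeats the LP decoder. If there is none, then Algorithm~\ref{alg:dual} has a deficit that is small in $L^q$ (Section~\ref{sec:dual}). On a sparse graph, repeated application of $\M$ turns this bound on average into a bound on every edge. Because this is a statement about local rules, it passes to the tree $T$, where independence makes the exceptional probability doubly exponentially small (Section~\ref{sec:process}). Section~\ref{sec:bp} treats the sum-product iterations, and Section~\ref{sec:proof} completes the proof.
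\end{proof}

\subsection{Local Dual Vectors}\label{sec:dual}

In this subsection $|\theta|\leq\theta_0$, and constants may also depend on $\theta_0$. They depend on the channel only through upper bounds on $\E\lambda_o^2$ and $\E e^{-\lambda_o}$. The next lemma is proved by rounding a nonnegative local rule to a local pseudocodeword.

\begin{lemma}[rounding]\label{lem:round}
There is a constant $\beta=\beta(\Delta)\geq1$ with the following property. Let $0<s\leq\frac12$, let $\zeta\geq0$ be a bounded local rule of depth $r$, and let $y=\zeta^{q-1}$. If $\theta\leq\Theta_R$ for some $R\geq r+K\ln(1/s)$, then
\[
\Av[(\lambda-\theta)y]+s^{-\beta}\Av[\dist(y_C,\calK_C)]\geq-\tfrac12\Av[\zeta^q]-Ks .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:round}.
\end{proof}

\begin{proposition}\label{prop:dual}
If $R$ is large and $\theta\leq\Theta_R$, then for a suitable $s$ the output of $\DUAL(\lambda,\theta,s)$ is a bounded local rule whose deficit at level $\theta$ satisfies $\Av[\xi^q]\leq KR^{-\kappa}$.
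\end{proposition}
\begin{proof}
Take $s=R^{-\kappa}$. The number of iterations is at most a fixed power of $1/s$. So for small $\kappa$ and large $R$, Lemma~\ref{lem:round} applies in every iteration, and $L\geq\theta_0$.

Let $\bar\lambda=\max(\lambda,-L)$, and let $\Phi=\frac1q\Av[\zeta^q]$, where $\zeta$ is computed from the current $\tau$. Initially $\Phi\leq K$. We always have $\zeta\leq(\Delta+2)L$, and an iteration changes $\dv\tau$ by at most $2\gamma\Delta L$ at each node. By Taylor's theorem, the next value $\Phi'$ satisfies
\[
\Phi'\leq\Phi+\gamma\Av[y\dv\tau']-\gamma\Av[y\dv\tau]+K\gamma^2L^q .
\]
By~\eqref{eq:proj}, $\Av[y\dv\tau']=-L\Av[\dist(y_C,\calK_C)]$. Since $y$ vanishes where $\zeta$ does,
\[
y\dv\tau=\zeta^q+(\bar\lambda-\theta)y\geq\zeta^q+(\lambda-\theta)y .
\]
Lemma~\ref{lem:round} and the identity $\gamma L^q=s$ now give
\[
\Phi'\leq\Phi-\tfrac\gamma2\Av[\zeta^q]+K\gamma s\leq(1-\gamma)\Phi+K\gamma s .
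\]
Hence $\Phi\leq Ks$ at the end. Finally $\xi\leq\zeta+(\lambda+L)_-$, and $\E(\lambda_o+L)_-^q\leq Ke^{-L}\leq Ks$.
\end{proof}

\subsection{Bounding the Walk}\label{sec:process}

For $f:E\to\R$ let $\|f\|_q=(\frac1N\sum_e|f(e)|^q)^{1/q}$.

\begin{lemma}[contraction]\label{lem:contract}
There are positive integers $q\geq2$, $k$ and $m$, depending only on $\Delta,k_0,b$ and with $k_0$ dividing $k$, such that the following holds. If $G$ is admissible and $\delta$-sparse, and $f\geq0$ is supported on at most $\delta N/\Delta^{2k+2}$ edges, then $\|\M^kf\|_q\leq\frac12\|f\|_q$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:contract}.
\end{proof}

\begin{proposition}\label{prop:sparse}
Let $G$ be admissible and $\delta$-sparse, and let $A=2(\Delta^{2k+2}/\delta)^{1/q}$. For every $f\geq0$ and $j\geq0$,
\[
\big\|(\M^{jk}f-A\|f\|_q)_+\big\|_q\leq2^{-j}\|f\|_q .
\]
In particular, if $j\geq\log_2N$, then $\M^{jk}f\leq(A+1)\|f\|_q$ on every edge.
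\end{proposition}
\begin{proof}
Put $f_0=f$, $\eta_i=\frac A2\|f_i\|_q$ and $f_{i+1}=\M^k\big((f_i-\eta_i)_+\big)$. By Markov's inequality, Lemma~\ref{lem:contract} applies to $(f_i-\eta_i)_+$. Thus $\|f_i\|_q\leq2^{-i}\|f\|_q$. Moreover $\M^kf_i\leq\eta_i+f_{i+1}$, so
\[
\M^{jk}f\leq\sum_{i<j}\eta_i+f_j\leq A\|f\|_q+f_j .
\]
The last assertion follows from $\max f_j\leq N^{1/q}\|f_j\|_q$.
\end{proof}

Now let $T$ be a universal cover. The \emph{branch} of an edge $(v,C)$ is the component of $v$ after that edge is deleted. Call a random function $F$ on the edges of $T$ \emph{extrinsic} if each $F(e)$ depends only on the LLRs in the branch of $e$. Put
\[
\psi_F(t)=\sup_e\frac1t\ln\E e^{tF(e)},
\]
which is nondecreasing in $t>0$. Let $\Lambda$ bound the number of strategies for $k_0$ steps from an edge. The following is a form of the moment recursion of~\cite{ADS12,HE}.

\begin{lemma}\label{lem:moment}
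If $F\geq0$ is extrinsic, then for all $j\geq0$ and $t>0$,
\[
\psi_{\M^{jk_0}F}(b^jt)\leq\psi_F(t)+\frac{\ln\Lambda}{(b-1)t}.
\]
\end{lemma}
\begin{proof}
The function $\M^{k_0}F$ is extrinsic. Its value at an edge is a maximum of at most $\Lambda$ sums $\sum_i\pi_iF(e_i)$, where $\sum_i\pi_i=1$, $\pi_i\leq1/b$, and the edges $e_i$ have disjoint branches. By independence and Jensen's inequality,
\[
\E e^{bt\sum_i\pi_iF(e_i)}\leq\prod_i\big(\E e^{tF(e_i)}\big)^{b\pi_i}\leq e^{bt\psi_F(t)} .
\]
Thus $\psi_{\M^{k_0}F}(bt)\leq\psi_F(t)+(\ln\Lambda)/(bt)$. Iterating and summing the geometric series proves the lemma.
\end{proof}

Fix a sparse family that converges to $T$, and let $A$ be its constant from Proposition~\ref{prop:sparse}. This constant does not depend on the channel.

\begin{proposition}\label{prop:girth}
Let $f$ be a local rule on edges with $0\leq f(v,C)\leq K_f+(\lambda_v)_-$ for some constant $K_f$. Let $\eta>A\,\Av[f^q]^{1/q}$. Then there are $h_1$ and $\kappa_f>0$ such that, for every edge $e$ of $T$ and every $j\geq0$,
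\[
\Pr\{\M^{h_1+jk_0}f(e)>\eta\}\leq\exp(-\kappa_fb^{j}).
\]
\end{proposition}
\begin{proof}
Choose $\eta_0$ with $A\,\Av[f^q]^{1/q}<\eta_0<\eta$. Let $\varepsilon=(\eta-\eta_0)/3$, and fix $t>0$ with $\ln\Lambda\leq(b-1)t\varepsilon$.

Apply Proposition~\ref{prop:sparse} to $f$ along the sparse family, with $i$ fixed. Both sides converge in probability, and we obtain
\[
\Av[(\M^{ik}f-\eta_0)_+^q]\leq2^{-iq}\Av[f^q].
\]
Each edge orbit has positive proportion. Therefore $(\M^{ik}f(e)-\eta_0)_+\to0$ in probability as $i\to\infty$, for every edge $e$ of $T$.

The function $\lambda_-$ is extrinsic and $\psi_{\lambda_-}(1)<\infty$. Also $\M^{ik}f\leq K_f+\M^{ik}\lambda_-$. By Lemma~\ref{lem:moment}, $\E\exp(2t\,\M^{ik}f(e))$ is bounded uniformly in $i$ once $b^{ik/k_0}\geq2t$. By uniform integrability, and because there are finitely many orbits, every large multiple $h_1$ of $k$ satisfies
\[
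\psi_{\M^{h_1}f}(t)\leq\eta_0+\varepsilon .
\]

Take such an $h_1$ that exceeds the depth of $f$. Then $\M^{h_1}f$ is extrinsic, so Lemma~\ref{lem:moment} gives $\psi_{\M^{h_1+jk_0}f}(b^jt)\leq\eta-\varepsilon$. Markov's inequality completes the proof, with $\kappa_f=\varepsilon t$.
\end{proof}

\subsection{Comparison with Belief Propagation}\label{sec:bp}

Here $\lambda$ is the unscaled LLR vector. We say that \emph{BP succeeds} if $\Av[\hat x^r]\to0$ as $r\to\infty$ when the all-zero codeword is sent. This is the usual criterion of density evolution.

\begin{proposition}\label{prop:bp}
BP succeeds in each of the following cases:
\begin{enumerate}
\item $\Theta>0$;
\item $\Theta\geq0$, $\Pr\{\lambda_o<0\}>0$, and $T$ is an edge-transitive universal cover.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $T$, transmit a codeword $X$ of $T$ drawn from Haar measure, and let $Y$ be the channel output. By (A2), every valid assignment on a depth-$r$ neighborhood of a variable node extends to $T$. Hence $\hat x^r_v$ is the posterior probability of $X_v=1$ given the outputs in that neighborhood. By martingale convergence, $\hat x^r_v\to\hat x_v=\Pr\{X_v=1\mid Y\}$. So BP succeeds if and only if $X_o$ is almost surely determined by $Y$. Also $\hat x_C=\sum_{z\in\Cb}\pi_C(z)z$, where $\pi_C$ is the posterior law of $X_C$.

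Since $\lambda_v$ is a function of $Y$, we have $\E[\lambda_v(\hat x_v-X_v)]=0$. Moreover $\lambda_v(\hat x_v-X_v)=\lambda^X_v|\hat x_v-X_v|$. By symmetry we may now take $X=0$, and we get $\Av[\lambda\hat x]=0$.

Let $\theta\in\{0,\Theta\}$, and let $\tau$ be given by Proposition~\ref{prop:dual}. Multiply $\lambda\geq\theta+\dv\tau-\xi$ by $\hat x^r$, average, and let $r\to\infty$. This gives
\begin{equation}\label{eq:bp}
\theta\,\Av[\hat x]+\Av\Big[\sum_{z\in\Cb}\pi_C(z)\langle\tau_C,z\rangle\Big]\leq\Av[\xi].
\end{equation}
Every term on the left is nonnegative, and the right-hand side tends to $0$ as $R\to\infty$. Taking $\theta=\Theta$ proves Case~1.

In Case~2, the sum-product message from $v$ to $C$, in LLR form, converges almost surely to a limit $\ell_{v\to C}\in(-\infty,\infty]$. This follows from martingale convergence on the branch, and from the fact that the transmitted bit almost surely has positive posterior probability. Changing finitely many LLRs changes the messages by an amount that is bounded uniformly in $r$. So $\{\ell_{v\to C}=\infty\}$ has probability $0$ or $1$, by Kolmogorov's zero--one law. This probability is the same for all edges.

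We have $\pi_C(z)\propto\prod_{v:z_v=1}e^{-\ell_{v\to C}}$. If all the limits are infinite, then $\hat x=0$ and BP succeeds. Otherwise $\pi_C(z)>0$ almost surely for all $z\in\Cb$. Then~\eqref{eq:bp} with $\theta=0$ shows that $\langle\tau_C,z\rangle\to0$ in probability as $R\to\infty$, for each $z\in\Cb$. The local codewords span $\R^{\calN(C)}$ by Lemma~\ref{lem:cone}(1) in Appendix~\ref{app:round}, so $\tau\to0$ in probability. As $\lambda\geq\dv\tau-\xi$, it follows that $\lambda_o\geq0$ almost surely, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Upper bound on the margin.} If $\theta>\Theta$, then some local pseudocodeword has $\Av[(\lambda-\theta)x]<0$. By Chebyshev's inequality, $\mar(\lambda)<\theta$ with probability at least $1-O(1/N)$. This holds along every sequence converging to $T$. For a universal cover $T$, it holds on every $T$-graph whose girth exceeds four times the depth of $x$. Taking $\theta=0$ proves Part~3.

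\emph{Lower bound on the margin.} Along the sparse family, Lemma~\ref{lem:deficit} and Proposition~\ref{prop:sparse} give, for every dual vector and every level $\theta$,
\begin{equation}\label{eq:margin}
\mar(\lambda)\geq\theta-\Delta(A+1)\|\xi\|_q .
\end{equation}
For $\tau=0$ and $\theta=0$, this shows that $\mar(\lambda)\geq-K$ with probability tending to $1$. With the upper bound it follows that $\Theta\geq-K$, so the numbers $\Theta_R$ are bounded.

Next take $\theta=\Theta_R$, with $\tau$ from Proposition~\ref{prop:dual}. Then~\eqref{eq:margin} gives $\mar(\lambda)\geq\Theta_R-KR^{-\kappa}$ with probability tending to $1$. Comparing with the upper bound, we conclude that $\Theta\geq\Theta_R-KR^{-\kappa}$ and that $\mar(\lambda)\to\Theta$ in probability.

\emph{The decoder.} Let $\theta=\Theta>0$ and $\eta=\min(1,\Theta)/(2\Delta)$. By Propositions~\ref{prop:dual} and~\ref{prop:bp}, we can fix $s$ and $r$ such that both edge rules $f=\xi$ and $f=2\hat x^r$ satisfy $(A+1)\Av[f^q]^{1/q}<\eta$.

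Suppose that $\M^hf\leq\eta$ on all edges for both rules. The vector $2\hat x^r$ is the deficit of $\tau=0$ at level $1$ for the costs $1-2\hat x^r$. By Lemma~\ref{lem:deficit} and Theorem~\ref{thm:nwms}, Line~2 of Algorithm~\ref{alg:dec} finds the transmitted codeword. By Lemma~\ref{lem:deficit} again, Line~4 certifies it, and then LP decoding succeeds. The same argument applies to every transmitted codeword $c$, because $|\hat x^r_v-c_v|$ is the belief computed from $\lambda^c$.

Along the sparse family, Proposition~\ref{prop:sparse} gives $\M^hf\leq\eta$ for $h=k\lceil\log_2N\rceil$, with probability tending to $1$. This completes Part~1.

For Part~2, apply Proposition~\ref{prop:girth} to both rules with a common $h_1$, as its proof permits. Let $r'$ bound their depths, and let $h=h_1+jk_0$ be maximal subject to $4(h+r')<g$. Then $\M^hf(e)$ has the same law in $G$ as at the corresponding edge of $T$, and $j\geq g/(4k_0)-K$. A union bound over the edges bounds the probability of failure by $2\Delta N\exp(-\kappa b^{g/(4k_0)})$. For large $g$ this has the stated form.\qed

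\subsection{The BSC and the BI-AWGN Channel}

On the BSC with crossover probability $p\leq\frac12$, we rescale the LLRs to $\pm1$ and write $\Theta(p)$. On the BI-AWGN channel we rescale them to $1+\sigma Z_v$, with $Z_v$ standard Gaussian. Let $\Theta_Z$ be the value of $\Theta$ for the costs $Z$.

\begin{corollary}\label{cor:channels}
Let $T$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item There is $p^*\in(0,\frac12)$ such that $\Theta(p)>0$ for $p<p^*$ and $\Theta(p)<0$ for $p>p^*$. The bounds $p_R=\inf\{p:\Theta_R(p)<0\}$ satisfy $p^*\leq p_R\leq p^*+KR^{-\kappa}$.
\item On the BI-AWGN channel, $\Theta=1-\sigma/\sigma^*$, where $\sigma^*=-1/\Theta_Z\in(0,\infty)$.
\item The thresholds $p^*$ and $\sigma^*$ are at most the corresponding BP thresholds. They are strictly smaller if $T$ is an edge-transitive universal cover, and in particular for $(\dL,\dR)$-regular LDPC codes with $\dL,\dR\geq3$.
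\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cone}(1), the rule $x_v=1+\mathbf 1\{\lambda_v<0\}/\Delta$ is a local pseudocodeword. It shows that $\Theta_0(\frac12)<0$ and $\Theta_Z<0$. Part~2 follows because $\Av[(1+\sigma Z)x]=\Av[x]+\sigma\Av[Zx]$.

On the BSC, inequality~\eqref{eq:margin} with $\tau=0$ and $\theta=1$ gives $\Theta(p)\geq1-Kp^{1/q}$. The ratio attained by a fixed rule is continuous in $p$, so the set $\{p:\Theta(p)<0\}$ is open.

For monotonicity we use a primal form of the excess argument of~\cite{BGU14}. Let $0<p'<p$ and $\varepsilon=(p-p')/(1-p')$. Obtain $\lambda$ from the costs $\lambda'$ at noise $p'$ by resetting each entry to $-1$, independently with probability $\varepsilon$. If $x'$ is a local pseudocodeword applied to $\lambda'$, then $x=\E[x'\mid\lambda]$ is a local pseudocodeword of the same depth, by convexity. It satisfies $\Av[x]=\Av[x']$ and $\Av[\lambda x]=(1-\varepsilon)\Av[\lambda'x']-\varepsilon\Av[x']$. Hence
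\[
\Theta(p)\leq(1-\varepsilon)\Theta(p')-\varepsilon .
\]
This gives the existence of $p^*$, and shows that $\Theta(p)\leq-(p-p^*)$ for $p>p^*$. The constants in the bound $\Theta_R\leq\Theta+KR^{-\kappa}$ are uniform in $p$, and Part~1 follows.

The weak inequality in Part~3 is Case~1 of Proposition~\ref{prop:bp}. At the threshold itself $\Theta\geq0$, by openness for the BSC and by Part~2 for the Gaussian channel. So if $T$ is edge-transitive, then BP succeeds at the threshold by Case~2. Fix $r$ such that the edge rule $f=2\hat x^r$ satisfies $A\,\Av[f^q]^{1/q}<1/(2\Delta)$ there. By continuity, this inequality persists at a slightly larger noise level.

At that level, run Lines~1 and~2 of Algorithm~\ref{alg:dec} on $T$. By Proposition~\ref{prop:girth} and~\eqref{eq:nwms}, the bit computed at $o$ equals $X_o$ with probability tending to $1$ as $h=h_1+jk_0\to\infty$. Thus $X_o$ is determined by the channel output, and BP still succeeds.
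\end{proof}

For $(3,6)$-regular codes the BP thresholds are numerically $0.084$ and $0.88$~\cite{RU01}. The LP thresholds lie strictly below them. The explicit bound in~\cite{VK06} is $p^*\leq1/6$.

\subsection{The Gain from the Dual Vector}\label{sec:capacity}

Halabi and Even~\cite{HE} asked for Tanner codes of rate $\frac12$ with thresholds above $p=0.05$ and $\sigma=0.735$. With large local codes, one gets any $p<0.11$ and any $\sigma<0.97$. The following uses the idea of the capacity-achieving construction of~\cite{FS05}, with girth in place of expansion.

\begin{proposition}\label{prop:capacity}
For every rate below the capacity of the channel, there is a finite admissible graph with $\dL=2$ whose lifts have at least this rate and whose universal cover has $\Theta>0$. On a BSC with $p>0$, it can be chosen so that the certificate of~\cite{HE} fails with probability at least $\frac14$ on every lift of girth $g$, for all $h<g/4$, all $w$ and all $d$.
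\end{proposition}
\begin{proof}
See Appendix~\ref{app:capacity}.
\end{proof}

\section{Conclusions and Discussion}\label{sec:disc}

For the families considered here, the LP threshold is a local quantity. Above it a local rule generates a pseudocodeword of negative cost, and below it a local rule generates a certificate. In particular, all regular LDPC graphs with given degrees and girth at least $K\log\log N$ have the same threshold. This includes tail-biting spatially coupled graphs of such girth, in agreement with the conjecture discussed in~\cite{BGU14}. Some growth of the girth, or sparsity, is necessary, as a disjoint union of many copies of one graph shows.

A doubly exponential bound on the word error probability was already known for BP~\cite{LTZC05}. What Algorithm~\ref{alg:dec} adds is an ML certificate up to the LP threshold. Its constants are far too large for practical use.

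We have no closed form or one-dimensional recursion for $\Theta$. The programs that define $\Theta_R$ grow very quickly with $R$, and we have not solved them numerically. For $(3,6)$-regular codes, the value of $p^*$ within the interval from $0.05$ to the BP threshold remains to be computed. The theorem says nothing at $\Theta=0$, and it excludes channels with infinite LLRs. On the erasure channel, LP decoding and BP are known to be equivalent (see~\cite{VK06}), so the strict inequality in Corollary~\ref{cor:channels} does not extend to that channel.

\appendix

\section{Constructing Local Pseudocodewords -- Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{lemma}\label{lem:cone}
Let $C$ be a local-code node of an admissible graph.
\begin{enumerate}
\item If $\|a\|_\infty\leq1/\Delta$, then $\mathbf1+a\in\calK_C$.
\item For $s>0$, the coordinatewise map $y\mapsto(1-e^{-sy})/s$ sends $\calK_C$ into itself.
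\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a uniformly random $z\in\Cb$, the signs $(-1)^{z_v}$ have mean zero and are orthonormal, by (A2). Reweight the uniform law by the density $1-\sum_va_v(-1)^{z_v}\geq0$. The mean of $z$ becomes $(\mathbf1+a)/2$.

(2) Write $y=\sum_{z\in\Cb}a_zz$ with $a_z\geq0$. Let $n_z$ be independent Poisson variables with means $sa_z/2$. Then $\sum_zn_zz\bmod2$ is a local codeword, and its bit $v$ equals $1$ with probability $(1-e^{-sy_v})/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $\lambda'=\lambda-\theta$.

\emph{Truncation.} Let $\tilde y=(1-e^{-sy})/s$, so that $0\leq\tilde y\leq\min(y,1/s)$. Let $\delta_C=\dist(\tilde y_C,\calK_C)$, which is at most $\Delta/s$. The truncation map is $1$-Lipschitz on the nonnegative orthant, so Lemma~\ref{lem:cone}(2) gives $\delta_C\leq\dist(y_C,\calK_C)$.

With $\epsilon=1/(2q-2)$ we have $y-\tilde y\leq y\min(1,sy)\leq s^\epsilon\zeta^{q-1/2}$. For $a\geq0$, the inequality $a\zeta^{q-1/2}\leq\frac12\zeta^q+4^qa^{2q}$ follows by considering whether $a\leq\frac12\zeta^{1/2}$. Apply it with $a=s^\epsilon\lambda'_-$. Since $2q\epsilon\geq1$ and $\lambda'_-$ has all moments,
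\begin{equation}\label{eq:trunc}
\Av[\lambda'y]\geq\Av[\lambda'\tilde y]-\tfrac12\Av[\zeta^q]-Ks .
\end{equation}

\emph{Repair.} Let $\rho=(1+\frac1{2\Delta})^{-1}$, and let $d_G$ be the graph distance. For every node $a$ of $G$, of either kind, put
\[
u(a)=\max\Big\{s,\ \max_{C\in\calJ}2\Delta\,\delta_C\,\rho^{d_G(a,C)}\Big\}.
\]
For $v\in\calN(C)$ we have $\rho\leq u(v)/u(C)\leq1/\rho$, and so $|u(v)-u(C)|\leq u(C)/(2\Delta)$. Also $\delta_C\leq u(C)/(2\Delta)$. Define $x_v=\tilde y_v+u(v)$. Then
\[
x_C=\Pi_C\tilde y_C+u(C)(\mathbf1+a)\quad\text{for some }a\text{ with }\|a\|_\infty\leq1/\Delta .
\]
By Lemma~\ref{lem:cone}(1), $x\in\calK(G)$.

We have $u\leq2\Delta^2/s$. Only nodes $C$ within distance $D=O(\ln(1/s))$ of $a$ can affect $u(a)$, where the implied constant depends only on $\Delta$. So $x$ is a local pseudocodeword of depth at most $r+D+1$, and the hypothesis gives $\Av[\lambda'x]\geq0$.

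\emph{The cost of the repair.} From now on regard $u$ as a rule on variable nodes. Each $C$ is within distance $D$ of at most $\Delta^{D+1}$ nodes. Hence, for a suitable $\beta=\beta(\Delta)$,
\[
\Av[u-s]\leq2\Delta^{D+2}\Av[\delta_C]\leq s^{2-\beta}\Av[\delta_C].
\]
Using $(|\lambda'|-s^{-2})_+\leq s^2\lambda'^2$, we get the pointwise bound
\[
\lambda'u\leq s|\lambda'|+s^{-2}(u-s)+2\Delta^2s\,\lambda'^2 .
\]
Therefore $\Av[\lambda'\tilde y]\geq-\Av[\lambda'u]\geq-Ks-s^{-\beta}\Av[\delta_C]$. Substituting in~\eqref{eq:trunc} proves the lemma.
\end{proof}

\section{Contraction on Sparse Graphs -- Proof of Lemma~\ref{lem:contract}}\label{app:contract}

We choose the constants in the following order.
\begin{itemize}
\item Let $a$ be a multiple of $k_0$ with $b^{-a/k_0}\leq\frac18$.
\item Let $j$ be a multiple of $k_0$ with $b^{-j/k_0}\Delta^{2a}\leq\frac18$.
\item Let $q\geq\max(2,j)$ be an integer with $\Delta^{2j/q}\leq2$, and let $k=aq$.
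\item Let $m$ satisfy $\frac{2k+1}{m+1}\Delta^{2a}\leq\frac18$.
\end{itemize}

A walk of $k$ steps is a backtrackless path $(C_0,v_1,C_1,\dots,C_k,v_{k+1})$ with $2k+1$ edges. It starts with the edge $(v_1,C_0)$ and ends with the edge $(v_{k+1},C_k)$. Let $U$ be the set of nodes within distance $2k+1$ of a variable node incident to the support of $f$. Then $|U|\leq\delta N$, and every walk that ends in the support of $f$ lies in $U$.

\emph{A random orientation.} By sparsity, every set of edges inside $U$ has at most $1+1/m$ times as many edges as endpoints. By Hall's theorem, we can assign each of $m$ copies of every edge inside $U$ to one of its endpoints, so that no node receives more than $m+1$ copies. This assignment is a bipartite multigraph between edges and nodes, of maximum degree at most $m+1$. By K\"onig's edge-coloring theorem it splits into $m+1$ matchings.

Pick one matching uniformly at random, and orient each matched edge away from the node it is matched to. Every node then has at most one outgoing edge, and each edge inside $U$ is unoriented with probability $1/(m+1)$.

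Say that a path traverses an oriented edge \emph{upward} if it follows the orientation, and \emph{downward} otherwise. A downward traversal enters a node through its only outgoing edge. So a backtrackless path of oriented edges consists of upward traversals followed by downward traversals.

\emph{Three classes of walks.} For each starting edge $e$, fix a strategy that attains $\M^kf(e)$, independently of the orientation. Let $\pi_e(P)$ be the resulting probability of a walk $P$, and let $f(P)$ be the value of $f$ on its last edge. Let $f^*(e)$ be the maximum of $f(P)$ over all walks from $e$. At most $\Delta^{2k}$ walks end with a given edge, so
\[
\|f^*\|_q\leq\Delta^{2k/q}\|f\|_q=\Delta^{2a}\|f\|_q .
\]
Split the walks with $f(P)>0$ into three classes.
\begin{enumerate}
\item \emph{Walks with an unoriented edge.} Averaged over the orientation, their contribution to $\M^kf(e)$ is at most $\frac{2k+1}{m+1}f^*(e)$.
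\item \emph{Oriented walks whose first $2j+1$ traversals are upward.} Their first $j$ steps are determined by $e$ and the orientation. They contribute at most $b^{-j/k_0}f^*(e)$.
\item \emph{Oriented walks with at most $2j$ upward traversals.} Let $H(e)$ be their contribution. Read backward, the downward part of a walk follows outgoing edges and is determined by the last edge. So at most $\Delta^{2j}$ walks of this class end with a given edge. By Jensen's inequality, with $P$ ranging over this class,
\[
\sum_eH(e)^q\leq\sum_e\sum_P\pi_e(P)f(P)^q\leq b^{-k/k_0}\Delta^{2j}\sum_ef(e)^q .
\]
Hence $\|H\|_q\leq b^{-a/k_0}\Delta^{2j/q}\|f\|_q\leq\frac14\|f\|_q$ for every orientation.
\end{enumerate}
Average over the orientation and apply the triangle inequality. This gives $\|\M^kf\|_q\leq(\frac18+\frac18+\frac14)\|f\|_q$.\qed

\section{Sparsity of Random Graphs -- Proof of Lemma~\ref{lem:random}}\label{app:random}

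In both models there are at most $KN$ nodes. Before conditioning, any given $l\leq\kappa N$ pairs of nodes are all joined with probability at most $(K/N)^l$, as one sees by exposing the edges one at a time. Conditioning on simplicity multiplies probabilities by a bounded factor, because the degrees are bounded.

Let $u\leq\delta N$ and $l=\lfloor(1+1/m)u\rfloor+1\leq3u$. For small $\delta$, the probability that some $u$ nodes span at least $l$ edges is at most
\[
\binom{KN}{u}\binom{u^2}{l}\Big(\frac KN\Big)^l\leq\Big(\frac{eKN}u\Big)^u\Big(\frac{eKu}N\Big)^{(1+1/m)u}=\Big((eK)^{2+1/m}\Big(\frac uN\Big)^{1/m}\Big)^u .
\]
For small $\delta$ this is at most $2^{-u}$, and for each fixed $u$ it tends to $0$. So the sum over $1\leq u\leq\delta N$ tends to $0$.\qed

\section{Approaching Capacity -- Proof of Proposition~\ref{prop:capacity}}\label{app:capacity}

Take $n$ variable nodes, each adjacent to the same two local-code nodes $C_1$ and $C_2$. Choose their codes by uniformly random parity-check matrices with design rates $R_1<R_2<1$. Here $R_1$ is slightly below the capacity $1-\E\log_2(1+e^{-\lambda_o})$, and $R_2$ is close to $1$. Every lift has rate at least $R_1+R_2-1-o(1)$ as $n\to\infty$. For some $\rho>0$, with probability tending to $1$, both codes have distance at least $\rho n+1$ and dual distance at least $3$. So we may take $k_0=1$, $b=\rho n$ and $\Lambda=2^n$.

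Let $\theta>0$ be small. Call a copy of $C_1$ in $T$ \emph{bad} if $\langle\lambda_{C_1}-\theta\mathbf1,z\rangle<0$ for some $z\in\Cb_1$. The number of $z\in\{0,1\}^n$ that satisfy this inequality is at most $e^{\theta n}\prod_{v\in\calN(C_1)}(1+e^{-\lambda_v})$. By the law of large numbers, this is at most $2^{(1-R_1-\kappa)n}$ with probability tending to $1$. A union bound over these words shows that $\Cb_1$ can be chosen so that $\varepsilon_n=\Pr\{C_1\text{ is bad}\}\to0$.

Set $\tau_{C_1}=\lambda_{C_1}-\theta\mathbf1$ at the copies of $C_1$ that are not bad, and $\tau=0$ elsewhere. This is a dual vector. Its deficit vanishes next to copies that are not bad, and is at most $\theta+\lambda_-$ otherwise. Put $f(v,C_1)=\xi_v$ and $f(v,C_2)=0$. Then $F=\M f$ is extrinsic, $F(v,C_1)=0$, and
\[
F(v,C_2)\leq\mathbf1\{C_1\text{ is bad}\}\Big(\theta+\frac1{\rho n}\sum_{u\in\calN(C_1)}(\lambda_u)_-\Big).
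\]
Let $t=16/(\rho\theta)$. For large $n$, the Cauchy--Schwarz and Jensen inequalities, with $\E e^{(\lambda_o)_-}\leq2$, give $\E e^{tF(e)}\leq1+\sqrt{\varepsilon_n}\,e^{t\theta}2^{t/\rho}$. Fix $n$ so large that $\psi_F(t)\leq\theta/8$ and $\rho n\geq2$. By Lemma~\ref{lem:moment}, $\psi_{\M^jF}(b^jt)\leq\theta/4$, and hence $\E(\M^jF(e)-\theta/4)_+\leq1/(b^jt)$.

For every local pseudocodeword $x$, Lemma~\ref{lem:mono} and the limit $j\to\infty$ now give $\Av[\xi x]\leq\frac\theta2\Av[x]$. Since $\Av[\lambda x]\geq\theta\Av[x]-\Av[\xi x]$, we conclude that $\Theta\geq\theta/2$.

On the BSC, choose $1-R_2<p/4$. The certificate of~\cite{HE} uses a single parameter $d\leq\min_Cd_C$, and $d\leq pn/4+2$ by the Singleton bound. Its deviations are supported on trees that contain all children of each variable node and $d-1$ children of each local-code node, and the root has weight zero.

Let $a_h$ be the probability that a local-code node of the computation tree is the top of such a tree with $h$ levels of variable nodes, all of them flipped. Then $a_0=1$ and
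\[
a_{h}=\Pr\{\mathrm{Bin}(n-1,pa_{h-1})\geq d-1\}.
\]
For large $n$, induction gives $a_h\geq\frac12$ for all $h$. So a given root has a deviation of negative cost with probability at least $\frac14$, whatever the level weights are.\qed

\end{document}
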